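\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bfM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Interleavings of multigraded modules of generic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bbbk$ be any field and let $L$ and $L'$ be finitely presented
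$\ZZ^2$-graded modules over $\Bbbk[x_1,x_2]$. We show that it is
NP-hard to approximate their interleaving distance within any
constant factor, and even within $N^{\delta/\log\log N}$, where $N$ is
the size of the input and $\delta>0$ is a constant. This remains so
when $L$ and $L'$ are of generic type and have the same multigraded
Betti numbers. We also construct free multigraded modules in $n$
variables whose interleaving distance is at most $1$ and whose
bottleneck distance is at least a constant times $n^{1/5}$. In
particular, we disprove a conjecture of Bjerkevik on the stability of
direct sums of monomial ideals.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an arbitrary field $\Bbbk$, and our modules are finitely
generated $\ZZ^n$-graded modules over $R=\Bbbk[x_1,\dots,x_n]$. Two of
them are \emph{$\e$-interleaved} if there are maps of degree
$(\e,\dots,\e)$ in both directions whose composites are multiplication
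by $(x_1\cdots x_n)^{2\e}$. The least such $\e$ is the
\emph{interleaving distance}, the standard metric of multiparameter
persistence, see \cite{Le}. For $n=1$ it is computed by matching
indecomposable summands. For $n=2$ and $\Bbbk$ finite, Bjerkevik,
Botnan and Kerber \cite{BBK}, building on \cite{BB}, proved that it is
NP-hard to approximate within any factor smaller than $3$. They left
open whether some larger constant factor can be achieved in polynomial
time, and we know of no later improvement of the threshold $3$. Their
basic hard instances are direct sums of monomial ideals. For such sums
Bjerkevik \cite{B2} conjectured that the best matching of the summands
gives the distance up to a universal constant. In this paper we settle
both problems in the negative, the first one assuming
$\mathrm P\ne\mathrm{NP}$.

We use notation and a theorem of Charalambous and Tchernev
\cite{CT}, see also \cite{T}. They treat a multigraded presentation as
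a configuration of vectors labelled by multidegrees. When the labels
are generic, they show that the Betti numbers in degree $\alpha$
depend only on one minor $\bfM_\alpha$ of the matroid of the
configuration. In our constructions we choose
the vectors first and the labels afterwards. With suitable generic
labels the minors $\bfM_\alpha$ retain almost nothing of the
configuration, while an interleaving has to respect all of it. The
Betti number formula of \cite{CT} is what shows
that our gap is invisible in the resolution.

As a first result we obtain free modules in $n$ variables which are
$1$-interleaved, but whose generators cannot be matched within less
than a constant times $n^{1/5}$, Theorem~\ref{T:free}. Bjerkevik
\cite{B1} showed that $n-1$ always suffices when $n\ge2$. His
conjecture fails as a consequence, Corollary~\ref{C:ideals}.

Our main result, Theorem~\ref{T:main}, is that for $n=2$ and over
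every field, approximating the interleaving distance within any
constant factor is NP-hard. The two modules we construct are of generic
type, have the same minors $\bfM_\alpha$, and have presentations that
differ in a single column. The reduction starts from 3-SAT and is given
in full. Quoting a theorem of Dinur, Kindler, Raz and Safra \cite{DKRS}
raises the factor to $N^{\delta/\log\log N}$.

Section~1 fixes the notation. In Section~2 we attach a module of
generic type to a list of flags, and we describe its interleavings and
its minors. Section~3 treats free modules, and is not needed for the
main result. In Section~4 we pass from 3-SAT to small integer solutions
of linear equations. Finally, in Section~5 we realize such solutions as
exponents of units in a finite dimensional algebra, and we realize
these units as interleavings.

\section{Preliminaries}

We write $\one=(1,\dots,1)$ and order $\ZZ^n$ componentwise.
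Unadorned tensor products are over $\Bbbk$.

\subsection{Presentations and matroids}
We recall what we need from \cite{CT}. Let $\Phi\colon E\to G$ be a
minimal multigraded free presentation of $L$, and let $S$ be a
homogeneous basis of $E$. We call the elements of $S$ \emph{columns}.
Setting all variables equal to $1$ turns $G$ into a vector space $W$
and each column into a vector of $W$. For $J\subseteq S$ let $V_J$ be
the span of the vectors of the columns in $J$. The function
$J\mapsto\dim V_J$ is the rank function of a matroid $\bfM$ on $S$.
Let $I^\alpha$ be the set of columns of degree at most $\alpha$, and
put $V_\alpha=V_{I^\alpha}$.

The degree of a nonempty set of columns is the componentwise maximum of
their degrees. The module $L$ is of \emph{generic type} if, for every
$\alpha$ that occurs as such a degree, the sets of degree $\alpha$
form an interval $[I_\alpha,I^\alpha]$. In that case put
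$I(\alpha)=I^\alpha\setminus I_\alpha$, and let $\bfM_\alpha$ be the
matroid on $I_\alpha$ with rank function
\[
J\longmapsto \dim V_{I(\alpha)\cup J}-\dim V_{I(\alpha)} .
\]
We write $\beta(\bfM_\alpha)$ for its $\beta$-invariant.

\begin{theorem}[\cite{CT}]\label{T:CT}
Let $L$ be of generic type and let $i\ge1$. If $\alpha$ is the degree
of a set of columns and $i=|I_\alpha|-\rank\bfM_\alpha+1$, then
$\beta_{i,\alpha}(L)=\beta(\bfM_\alpha)$. In all other cases
$\beta_{i,\alpha}(L)=0$.
\end{theorem}

\subsection{Distances}
We write $d_I$ for the interleaving distance. Suppose that $L$ and
$L'$ are direct sums of torsion-free modules of rank one. Their
\emph{bottleneck distance} $d_B(L,L')$ is the least $\e$ for which some
bijection between the summands pairs only $\e$-interleaved ones. The
usual definition also allows summands that are interleaved with zero to
stay unmatched, but here there are none. For free modules of rank one
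generated in degrees $\alpha$ and $\alpha'$ we have
$d_I=\|\alpha-\alpha'\|_\infty$.

In topological applications the degrees and $\e$ are real. Our modules
extend to that setting by $L_\alpha=L_{\lfloor\alpha\rfloor}$, and the
bounds below hold there with the same proofs.

An algorithm \emph{approximates $d_I$ within the factor $\kappa$} if it
reads two presentations and returns a number between $d_I$ and
$\kappa d_I$. All our presentations have coefficients in the prime
field of $\Bbbk$.

\section{Modules of generic type associated with flags}

In this section $n=2$ and $W$ is a finite dimensional vector space.

\begin{definition}\label{D:flags}
A \emph{timed flag} $F$ in $W$ is a sequence of linearly independent
vectors $w_1,\dots,w_l$ together with integers
$0\le\tau_1<\dots<\tau_l$, their \emph{times}. We write $F(\tau)$ for
the span of the $w_j$ with $\tau_j\le\tau$. The flag is
\emph{complete} if the $w_j$ form a basis of $W$.

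Let $F_1,\dots,F_m$ be timed flags, and let $\Lambda$ be an integer
larger than all their times. Put
$p_i=(i\Lambda,(m+1-i)\Lambda)$. For each vector $w$ of $F_i$, with time
$\tau$, take one column of degree $\alpha=p_i+\tau\one$ and map it to
$x^\alpha\otimes w\in R\otimes W$. We denote the cokernel by
$L(F_1,\dots,F_m)$.
\end{definition}

Spacing generators along an antidiagonal is also the device used in
\cite{BBK}. For $L=L(F_1,\dots,F_m)$ and $\alpha\ge0$ we have
$L_\alpha=W/V_\alpha$. If $j\ne i$, then one coordinate of $p_j$
exceeds that of $p_i$ by at least $\Lambda$. Therefore
\begin{equation}\label{E:local}
V_{p_i+\tau\one}=F_i(\tau)\qquad\text{for }0\le\tau<\Lambda .
\end{equation}

\begin{lemma}\label{L:generic}
The presentation in Definition~\ref{D:flags} is minimal, and $L$ is of
generic type.
\end{lemma}

\begin{proof}
All columns have nonzero degree. By \eqref{E:local}, the other columns
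of degree at most that of a given column are the earlier ones of the
same flag, and they do not span it. This gives minimality.

No two columns agree in either coordinate of their degrees. So if
$\alpha$ is the degree of a set of columns, each coordinate of $\alpha$
is attained by exactly one column. Let $I_\alpha$ consist of these one
or two columns. The sets of degree $\alpha$ are exactly those between
$I_\alpha$ and $I^\alpha$.
\end{proof}

Now let $L'=L(F'_1,\dots,F'_m)$ come from a second list of timed flags
in $W$, with the same $\Lambda$. We consider, for $g\in\GL(W)$, the
conditions
\begin{equation}\label{E:conditions}
gF_i(\tau)\subseteq F'_i(\tau+\e)
\qquad\text{and}\qquad
g^{-1}F'_i(\tau)\subseteq F_i(\tau+\e).
\end{equation}

\begin{proposition}\label{P:interleaving}
Let $0\le2\e<\Lambda$.
\begin{itemize}
\item[(a)] If some $g\in\GL(W)$ satisfies \eqref{E:conditions} for all
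$i$ and $\tau$, then $L$ and $L'$ are $\e$-interleaved.
\item[(b)] If $L$ and $L'$ are $\e$-interleaved, then some
$g\in\GL(W)$ satisfies \eqref{E:conditions} for all $i$ and all
$\tau<\Lambda-\e$.
\end{itemize}
\end{proposition}

\begin{proof}
Both modules are generated in degree $0$, and both equal $W$ in the
degrees $0$, $\e\one$ and $2\e\one$. Hence a map $L\to L'$ of degree
$\e\one$ is the same as a linear map $g\colon W\to W$ that takes each
column of degree $\alpha$ into $V'_{\alpha+\e\one}$. The same holds in
the other direction, and two such maps form an interleaving exactly
when the linear maps are mutually inverse. Part (a) follows because
$F'_i(\tau)\subseteq V'_{p_i+\tau\one}$ for all $\tau$, and likewise for
$F_i$. Part (b) follows from \eqref{E:local}.
\end{proof}

So interleavings involve all the flags at once. Next we show that
inserting a complete flag between consecutive flags hides their
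relative position from the minors.

\begin{proposition}\label{P:minors}
Suppose that $F_i$ is complete for every even $i$, and let
$\sigma\in\GL(W)$ preserve $F_i(\tau)$ for all even $i$ and all $\tau$.
Suppose that $F'_j=\sigma F_j$, with the same times, for one odd index
$j$, and that $F'_i=F_i$ for $i\ne j$. Then $L$ and $L'$ have the same
Hilbert function, the same minors $\bfM_\alpha$, and the same
multigraded Betti numbers.
\end{proposition}

\begin{proof}
We identify the two sets of columns, which have the same degrees. Fix
$\alpha$. Let $K$ be $I^\alpha$ or, if $\alpha$ is the degree of a set
of columns, any set between $I(\alpha)$ and $I^\alpha$. We claim that
$\dim V_K=\dim V'_K$.

Suppose first that $I^\alpha$ meets two flags of odd index, and choose
an even $i$ between these indices. The degrees of the columns of $F_i$
are smaller than $\alpha$ in both coordinates. So these columns lie in
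$K$, and $V_K=V'_K=W$.

Suppose now that $I^\alpha$ meets at most one flag of odd index. An
element of $I_\alpha$ attains a coordinate of $\alpha$, so it is the
last column of its flag that lies in $I^\alpha$. Thus $K$ meets every
flag in an initial segment, and $V_K$ is a sum of spaces $F_i(\tau)$
involving at most one odd $i$. Hence $V'_K$ is either $V_K$ or
$\sigma V_K$.

The claim gives the first two assertions. The third follows from
Lemma~\ref{L:generic} and Theorem~\ref{T:CT}, since both modules have
$\dim W$ minimal generators, all of degree $0$.
\end{proof}

\section{Free modules and the bottleneck distance}

We first construct an idempotent matrix whose rank is much larger than
the number of indices lying on short cycles of its support. The degrees
are chosen afterwards. On $\Bbbk^2$, with basis $e_1,e_2$, consider the
operators of rank one
\[
Q_0=(e_1+e_2)(e_1^*+e_2^*),\qquad Q_+=-e_1e_2^*,\qquad Q_-=-e_2e_1^* .
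\]
They add up to the identity.

Fix $s\ge3$ and put $q=2^s$. The \emph{weight} of a word in the letters
$0,+,-$ is the number of its nonzero letters. A word is \emph{inner} if
it has length less than $6s$ and weight less than $s$. A \emph{leaf} is
a word that is not inner but is obtained by appending one letter to an
inner word. A leaf is \emph{good} if its weight is $s$. Otherwise it is
\emph{bad}, and then its length is $6s$.

\begin{definition}
Let $H$ be the tensor product of copies of $\Bbbk^2$ indexed by the
inner words, and let $h=\dim H$. If $\lambda$ is an inner word or a
leaf, we define an operator $N_\lambda$ on $H$ as follows. On the factor
of a proper prefix $\omega$ of $\lambda$ it acts as $Q_x$, where $x$ is
the letter that follows $\omega$ in $\lambda$. On all other factors it
acts as the identity.

For a leaf $\lambda$, expand each of these identities as
$e_1e_1^*+e_2e_2^*$. This writes $N_\lambda$ as a sum of
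$h/2^{|\lambda|}$ operators $y_w\eta_w$, where $y_w\in H$ and
$\eta_w\in H^*$ are decomposable tensors. Let $\Gamma_\lambda$ be the
set of these indices $w$, and let $\Gamma$ be the disjoint union of the
$\Gamma_\lambda$. We make $\Gamma$ a directed graph, with an edge
$w\to w'$ when $\eta_{w'}(y_w)\ne0$.
\end{definition}

\begin{lemma}\label{L:graph}
\begin{itemize}
\item[(a)] We have $\sum_{w\in\Gamma}y_w\eta_w=\id_H$.
\item[(b)] There are at most $31^s$ leaves, and fewer than $h/q$
vertices belong to bad leaves.
\item[(c)] If $\lambda$ is good, then every walk of positive length from
$\Gamma_\lambda$ to $\Gamma_\lambda$ has length at least $q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operator of the empty word is the identity, and
$N_\omega=N_{\omega0}+N_{\omega+}+N_{\omega-}$ for inner $\omega$. So
the $N_\lambda$, for $\lambda$ a leaf, add up to the identity.

(b) Padding with zeros embeds the leaves in the words of length $6s$
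and weight at most $s$. The number of such words is
\[
\sum_{j\le s}\binom{6s}{j}2^j\le8^s\sum_{j}\binom{6s}{j}4^{-j}
=\bigl(8\cdot(5/4)^6\bigr)^s<31^s .
\]
A bad leaf has $h/64^s$ vertices, and $31/64<1/2$.

(c) Say that $w\in\Gamma_\lambda$ \emph{lies over} each prefix of
$\lambda$. We show by induction on the length of $\omega$ that a walk of
positive length with both ends over a word $\omega$ of weight $j$ has
length at least $2^j$. This is clear for the empty word, and appending
the letter $0$ changes nothing.

Let $\omega=\omega'+$, the case $\omega'-$ being symmetric. Suppose that
no interior vertex of the walk lies over $\omega'$. Along each edge the
pairing is nonzero in every tensor factor; consider the factor of
$\omega'$. There the first vertex has vector $\pm e_1$ and each interior
vertex acts as $e_1e_1^*$ or $e_2e_2^*$. So every interior vertex acts as
$e_1e_1^*$. But the last vertex has covector $\pm e_2^*$ in this factor,
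so the last pairing is zero, a contradiction. Hence some interior vertex
lies over $\omega'$. It cuts the walk into two walks, each of length at
least $2^{j-1}$.
\end{proof}

We now attach degrees to the pairs $(w,t)$, where $w\in\Gamma$ and
$-q\le t\le q$ is an integer, the \emph{level}. Let $\dist$ denote
directed distance in $\Gamma$. For a good leaf $\lambda$ put
\begin{align*}
a_\lambda(w,t)&=
\begin{cases}
q/4&\text{if } w\in\Gamma_\lambda\text{ and }t>0,\\
\min\{q,\dist(\Gamma_\lambda,w)\}&\text{otherwise,}
\end{cases}\\
b_\lambda(w,t)&=q-\min\{q,\dist(w,\Gamma_\lambda)\}.
\end{align*}
Let $\deg(w,t)$ be the vector with the coordinates $t$ and $-t$ and, for
each good $\lambda$, the two coordinates
\[
\min\{a_\lambda(w,t),\,q-|t|\}\qquad\text{and}\qquad
\min\{b_\lambda(w,t),\,q-|t|\}.
\]
Its length is $n\le2+2\cdot31^s\le2^{5s+1}$. At the levels $\pm q$ the
degree does not depend on $w$.

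\begin{lemma}\label{L:degrees}
\begin{itemize}
\item[(a)] If $w\to w'$ and $|t-t'|\le1$, then
$\deg(w',t')\le\deg(w,t)+\one$.
\item[(b)] If $w$ belongs to a good leaf and $t\le0<t'$, then
$\|\deg(w,t)-\deg(w',t')\|_\infty\ge q/8$ for every $w'\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that $a_\lambda$ and $b_\lambda$ increase by at
most $1$. For $b_\lambda$, and for $a_\lambda$ when
$w'\notin\Gamma_\lambda$, this is the triangle inequality. If
$w'\in\Gamma_\lambda$, then Lemma~\ref{L:graph}(c) gives
$\dist(\Gamma_\lambda,w)\ge q-1$. Thus
$a_\lambda(w,t)\ge q-1\ge a_\lambda(w',t')$.

(b) Let $w\in\Gamma_\lambda$, so that $(a_\lambda,b_\lambda)=(0,q)$ at
$(w,t)$. If $w'\in\Gamma_\lambda$, the value at $(w',t')$ is $(q/4,q)$.
Otherwise Lemma~\ref{L:graph}(c) gives
$\dist(\Gamma_\lambda,w')+\dist(w',\Gamma_\lambda)\ge q$, so that
$a_\lambda\ge b_\lambda$ at $(w',t')$. In both cases one of the two
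functions changes by at least $q/4$.

If $t'-t\ge q/8$, the first coordinate proves the assertion. If not,
then $|t|,|t'|<q/8$. Taking the minimum with $q-|t|$ or $q-|t'|$ then
lowers each value by less than $q/8$, and a difference of at least
$q/8$ remains.
\end{proof}

\begin{theorem}\label{T:free}
For every $s\ge3$ there are free multigraded modules $F$ and $F'$ in at
most $2^{5s+1}$ variables with
\[
d_I(F,F')\le1\qquad\text{and}\qquad d_B(F,F')\ge2^{s-3}.
\]
\end{theorem}

\begin{proof}
Both modules get a generator of degree $\deg(w,t)$ for each pair
$(w,t)$. In addition $F$ gets $h$ generators in the common degree of
level $-q$, and $F'$ gets $h$ generators in the common degree of level
$q$. We identify these extra generators with a basis of $H$.

Define $X\colon H\to\Bbbk^\Gamma$ by $X(v)=(\eta_w(v))_w$, and
$Y\colon\Bbbk^\Gamma\to H$ by $Y(e_w)=y_w$. By Lemma~\ref{L:graph}(a) we
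have $YX=\id$. So $\Pi=XY$ is a projection onto a copy of $H$, and its
entry from $w$ to $w'$ is $\eta_{w'}(y_w)$.

Let $\Theta$ be the following scalar matrix from the generators of $F$
to those of $F'$. It maps the extra copy of $H$ to level $-q$ by $X$. It
maps level $t$ to level $t$ by $\id-\Pi$, and also to level $t+1$ by
$\Pi$ if $t<q$, or to the extra copy of $H$ by $Y$ if $t=q$. Thus
$\Theta$ fixes $\ker\Pi$ in every level and moves the copies of $H$ one
step up. This is the familiar shift of nonzero index on a line,
compare \cite{GNVW}. The matrix $\Theta$ is invertible, and its inverse
is given by the same rule with the levels reversed.

By Lemma~\ref{L:degrees}(a), every nonzero entry of $\Theta$ or
$\Theta^{-1}$ leads from a generator of some degree $\alpha$ to one of
degree at most $\alpha+\one$. Multiplying the entries by the appropriate
monomials therefore gives a $1$-interleaving.

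Suppose that a bijection between the generators moves every degree by
less than $q/8$. The module $F$ has $h$ more generators of level $\le0$
than $F'$. So at least $h$ of them are matched with generators of
positive level. In each such pair both levels have absolute value less
than $q/8$, so neither generator is an extra one. By
Lemma~\ref{L:degrees}(b), the generator $(w,t)$ of $F$ has $w$ in a bad
leaf. There are at most $q$ choices for $t$ and fewer than $h/q$ choices
for $w$. This is a contradiction.
\end{proof}

The conjecture of \cite{B2} asserts that $d_B\le C\,d_I$, for a
universal constant $C$, whenever both modules are direct sums of modules
supported on up-sets. It fails already for monomial ideals in two
variables:

\begin{corollary}\label{C:ideals}
For every $s\ge3$ there are direct sums $L$ and $L'$ of monomial ideals
of $\Bbbk[x_1,x_2]$ with $d_I(L,L')\le1$ and $d_B(L,L')\ge2^{s-3}$.
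\end{corollary}

\begin{proof}
The degrees in Theorem~\ref{T:free} lie in $[-q,q]^n$. Put
$\Lambda=4q$ and $p_i=(i\Lambda,(n+1-i)\Lambda)$. For
$\alpha\in[-q,q]^n$ let $J_\alpha$ be the ideal generated by the
monomials of degrees $p_i+\alpha_i\one$, for $1\le i\le n$.

A homogeneous map of degree $\e\one$ between monomial ideals is
multiplication by a scalar multiple of $(x_1x_2)^\e$. For $\e\le q$, the
choice of $\Lambda$ shows that a nonzero such map
$J_\alpha\to J_{\alpha'}$ exists exactly when
$\alpha'\le\alpha+\e\one$. Replace each generator of $F$ and $F'$ of
degree $\alpha$ by $J_\alpha$. Then $\Theta$ still gives a
$1$-interleaving. A matching of the summands within less than $q/8$
would match the generators of $F$ and $F'$ within less than $q/8$.
\end{proof}

\begin{remarks}
$ $
\begin{itemize}
\item The conjecture is also phrased in \cite{B2} in terms of the
supports of a matrix and its inverse. These supports form a bipartite
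directed graph. The assertion is that it has a perfect matching in which
partners are joined, in both directions, by paths of bounded length.
For $\Theta$, some pair always needs a path of length at least
$2^{s-3}$.
\item Oudot and Scoccola \cite{OS} proved that multigraded Betti numbers
are stable under interleavings, with constant $n^2-1$ for $n\ge2$. The
Betti numbers of a free module are the degrees of its generators. So the
best constant in their theorem grows at least like $n^{1/5}$.
\item For free modules we have not determined the true order of growth
between $n^{1/5}$ and $n$.
\end{itemize}
\end{remarks}

\section{Signed solutions and additive systems}

\begin{definition}
A \emph{projection system} is a finite family of finite sets
$\Sigma_v$ together with a list of maps $\pi\colon\Sigma_v\to\Sigma_w$
between them. A \emph{signed solution} is a family of functions
$\mu_v\colon\Sigma_v\to\ZZ$ such that
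\[
\sum_{a\in\Sigma_v}\mu_v(a)=1
\qquad\text{and}\qquad
\sum_{a\in\pi^{-1}(b)}\mu_v(a)=\mu_w(b)
\]
for all $v$, all $\pi\colon\Sigma_v\to\Sigma_w$ in the list, and all
$b\in\Sigma_w$. Its \emph{norm} is $\max_v\sum_a|\mu_v(a)|$.
\end{definition}

A signed solution of norm $1$ is just a compatible choice of one
element from each set. Signed solutions are the super-assignments of
\cite{DKRS}, normalized to have sum $1$. The next lemma is a linear
relative of the elementary gap theorem of Barto and Kozik \cite{BK}.

\begin{lemma}\label{L:gap}
For every integer $k\ge1$ it is NP-hard to distinguish projection
systems with a signed solution of norm $1$ from those with no signed
solution of norm at most $k$.
\end{lemma}

\begin{proof}
Take an instance of 3-SAT. For each set $U$ of at most $3k$ variables,
let $\Sigma_U$ be the set of truth assignments on $U$ that satisfy all
clauses contained in $U$. The maps are the restrictions. This system has
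polynomial size, and a satisfying assignment gives a signed solution of
norm $1$.

Conversely, let $\mu$ have norm at most $k$. Start with $U=\emptyset$.
As long as there is a set $T$ of at most three variables with
$|\supp\mu_{U\cup T}|>|\supp\mu_U|$, replace $U$ by $U\cup T$. The
supports have between $1$ and $k$ elements, so there are at most $k-1$
steps. Thus $|U|\le3k-3$ throughout, and $\mu_{U\cup T}$ is always
defined.

Consider the final $U$ and any $T$ with $|T|\le3$. Each element of
$\supp\mu_U$ has at least one extension in $\supp\mu_{U\cup T}$, and
hence exactly one. Fix $a\in\supp\mu_U$ and call its extension $a_T$.
For $T'\subseteq T$, the equation linking $\mu_{U\cup T}$ and
$\mu_{U\cup T'}$ shows that $a_T$ restricts to $a_{T'}$. So the $a_T$
are the restrictions of one assignment of all the variables. Taking for
$T$ the variables of a clause shows that it satisfies that clause.
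\end{proof}

For factors larger than a constant we use the following form of the
SSAT theorem of \cite{DKRS}. The sets $\Sigma_v$ are the ranges of the
variables and the lists of satisfying assignments of the tests there. A
signed solution is then a consistent non-trivial super-assignment, whose
norm in the sense of \cite{DKRS} is at most its norm in our sense.

\begin{theorem}[\cite{DKRS}]\label{T:DKRS}
There is a constant $\gamma>0$ such that it is NP-hard to distinguish
projection systems of size $m$ with a signed solution of norm $1$ from
those with no signed solution of norm at most $m^{\gamma/\log\log m}$.
\end{theorem}

\begin{definition}
An \emph{additive system} consists of a finite set $\mathcal X$ of
unknowns, a distinguished unknown $e_0$, and a set $\mathcal E$ of
triples $(e,f,f')$ of unknowns, such that every unknown is the first
entry of some triple. A \emph{solution} is a map
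$\xi\colon\mathcal X\to\ZZ$ with $\xi(e_0)=1$ and
$\xi(e)+\xi(f)=\xi(f')$ for all $(e,f,f')\in\mathcal E$. Its
\emph{height} is $\max_e|\xi(e)|$.
\end{definition}

The use of Hadamard matrices in the next proof follows
\cite{ABSS} and \cite{D}.

\begin{lemma}\label{L:additive}
From a projection system one can compute in polynomial time an additive
system with the following two properties. A signed solution of norm $1$
yields a solution of height $1$. A solution of height at most $c$ yields
a signed solution of norm at most $c^2$.
\end{lemma}

\begin{proof}
For each $v$ take the smallest power of two $l_v\ge|\Sigma_v|$, and let
$Z_v$ consist of $|\Sigma_v|$ columns of the Sylvester--Hadamard matrix
of order $l_v$. Its entries are $\pm1$ and its columns are orthogonal.
As unknowns we take $e_0$, all the $\mu_v(a)$, the entries of all the
vectors $Z_v\mu_v$, and an unknown $o$ with the equation $o+o=o$.

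The equations of a signed solution, with $e_0$ in place of $1$, and the
equations defining $Z_v\mu_v$ all have the same form. Each says that a
sum of unknowns $\mu_v(a)$ with signs, for one $v$, equals another
unknown. Break each into equations with three terms by introducing its
partial sums as new unknowns, starting from $o$. Finally add the
equation $e+o=e$ for every unknown $e$.

For a signed solution of norm $1$, each of these sums has at most one
nonzero term, so all unknowns have values in $\{-1,0,1\}$. A solution of
height at most $c$ gives a signed solution with
\[
\sum_a|\mu_v(a)|\le\sum_a\mu_v(a)^2=l_v^{-1}\|Z_v\mu_v\|_2^2\le c^2 .
\qedhere
\]
\end{proof}

\section{The interleaving distance of $L$ and $L'$}

Fix an additive system and an integer $c\ge1$. Put $D=4c+1$, and let
\[
Q=\Bbbk[z]/\bigl((z-1)^D\bigr),\qquad
P=\Bbbk[u,v]/\bigl((u-1)^D,(v-1)^D\bigr).
\]
The elements $z$, $u$ and $v$ are units. In every characteristic the
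powers $z^i$ with $|i|\le2c$ form a basis of $Q$, and the monomials
$u^iv^j$ with $|i|,|j|\le2c$ form a basis of $P$. Let
$\rho_1,\rho_2,\rho_3\colon P\to Q$ be the algebra maps that send
$(u,v)$ to $(z,1)$, $(1,z)$ and $(z,z)$ respectively.

\begin{definition}
$ $
\begin{itemize}
\item Let $A=Q^{\mathcal X}\times P^{\mathcal E}$. We write $a_e$ and
$a_\theta$ for the components of $a\in A$ at $e\in\mathcal X$ and
$\theta\in\mathcal E$.
\item Let $B\subseteq A$ be the subalgebra of all $a$ with
$\rho_1(a_\theta)=a_e$, $\rho_2(a_\theta)=a_f$ and
$\rho_3(a_\theta)=a_{f'}$ for every $\theta=(e,f,f')\in\mathcal E$.
\item For $t\ge0$ let $A_t\subseteq A$ be the subspace of all $a$ for
which every $a_\theta$ is a linear combination of the $u^iv^j$ with
$|i|,|j|\le t$. Thus $1\in A_0$ and $A_{2c}=A$.
\item Let $\iota\in A$ have component $1$ at $e_0$ and $0$ elsewhere.
Let $\zeta\in A$ have component $z$ at $e_0$ and $1$ elsewhere.
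\end{itemize}
\end{definition}

\begin{lemma}\label{L:units}
\begin{itemize}
\item[(a)] If the system has a solution of height $1$, then $B$ has a
unit $a$ with $a\iota=\zeta\iota$ and $a^{\pm1}A_t\subseteq A_{t+1}$ for
all $t\ge0$.
\item[(b)] If $a\in B$ is a unit of $A$ with $a,a^{-1}\in A_c$ and
$a\iota\in\Bbbk\,\zeta\iota$, then the system has a solution of height
at most $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $a_e=z^{\xi(e)}$, and $a_\theta=u^{\xi(e)}v^{\xi(f)}$ for
$\theta=(e,f,f')$.

(b) Represent $a_\theta$ and $a_\theta^{-1}$ by Laurent polynomials with
exponents in $[-c,c]$. Their product has exponents in $[-2c,2c]$ and
equals $1$ in $P$. So it equals $1$ in $\Bbbk[u^{\pm1},v^{\pm1}]$. The
units of that ring are the nonzero scalar multiples of monomials. Hence
$a_\theta=\lambda u^iv^j$ with $\lambda\ne0$ and $|i|,|j|\le c$. For
$\theta=(e,f,f')$ it follows that
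\[
a_e=\lambda z^i,\qquad a_f=\lambda z^j,\qquad a_{f'}=\lambda z^{i+j}.
\]
Every unknown $e$ is the first entry of a triple. So $a_e$ is a nonzero
multiple of $z^{\xi(e)}$ for some integer with $|\xi(e)|\le c$. The
powers of $z$ with exponents in $[-2c,2c]$ are linearly independent.
Therefore $\xi(e)+\xi(f)=\xi(f')$ for every triple, and $\xi(e_0)=1$.
\end{proof}

Next we turn the algebra into a configuration of vectors. Put
$W=A\oplus A$ and $r=\dim W$. We use the classical encoding of a linear
map by its graph, see \cite{GP}. Let $\mathcal U$ be the list of the
subspaces $A\oplus0$, $0\oplus A$, $B\oplus0$, and the graphs
$\{(y,by)\mid y\in A\}$, where $b$ is $1$ or an element of a fixed basis
of $A$.

\begin{lemma}\label{L:rigid}
If $g\in\GL(W)$ maps every member of $\mathcal U$ into itself, then $g$
is multiplication by a unit $a$ of $A$ that lies in $B$. Conversely,
multiplication by a unit of $B$ preserves every member of $\mathcal U$.
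\end{lemma}

\begin{proof}
The first two subspaces give $g=g_1\oplus g_2$, and the graph of $1$
gives $g_1=g_2$. The other graphs show that $g_1$ is $A$-linear. So
$g_1$ is multiplication by the unit $a=g_1(1)$, and $a\in B$ because
$1\in B$. The converse is clear.
\end{proof}

Let $\sigma\in\GL(W)$ be multiplication by $\zeta$. Since $\zeta-1$ is
nilpotent, $\sigma$ preserves some complete flag of $W$.

\begin{definition}\label{D:modules}
Put $\Lambda=(4c+2)r$. In the even positions of a list of timed flags
put a complete flag preserved by $\sigma$, with the times
$0,\dots,r-1$. In the odd positions put the following flags.
\begin{itemize}
\item For each member of $\mathcal U$, a basis of it, with times in
$[0,r)$.
\item A basis of $A\oplus0$ adapted to the chain $A_t\oplus0$, for
$0\le t\le2c$. The vectors added at step $t$ get times in
$[tr,(t+1)r)$.
\item The single vector $(\iota,0)$, with time $0$.
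\end{itemize}
Let $L$ be the module of this list. Let $L'$ be the module of the list
in which $(\iota,0)$ is replaced by $(\zeta\iota,0)$.
\end{definition}

We have $r\le2D^2(|\mathcal X|+|\mathcal E|)$. Both presentations are
found by linear algebra over the prime field, in time polynomial in $c$
and the size of the system. By Lemma~\ref{L:generic} and
Proposition~\ref{P:minors}, the modules $L$ and $L'$ are of generic
type, and they have the same Hilbert function, minors and Betti numbers.

\begin{proposition}\label{P:gap}
If the system has a solution of height $1$, then $d_I(L,L')\le2r$. If it
has no solution of height at most $c$, then $d_I(L,L')\ge cr$.
\end{proposition}

\begin{proof}
Let $g$ be multiplication by the unit of Lemma~\ref{L:units}(a). We
check \eqref{E:conditions} for $\e=2r$. Consider a flag all of whose
times are less than $r$. It is enough that $g$ maps its span onto the
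span of the corresponding flag of $L'$. This is trivial for the complete
flags. It follows from Lemma~\ref{L:rigid} for the members of
$\mathcal U$, and from $a\iota=\zeta\iota$ for the single vector. In the
remaining flag, a vector added at step $t$ has time at least $tr$. Both
$g$ and $g^{-1}$ send it into $A_{t+1}\oplus0$, which is spanned by
vectors with times less than $(t+2)r$. Since $4r<\Lambda$,
Proposition~\ref{P:interleaving}(a) applies.

Now suppose that $L$ and $L'$ are $\e$-interleaved with $\e\le cr$. Then
$2\e<\Lambda$ and $r-1+\e<(c+1)r<\Lambda$. Take $g$ as in
Proposition~\ref{P:interleaving}(b), and use \eqref{E:conditions} with
$\tau=r-1$. The flags of $\mathcal U$ and Lemma~\ref{L:rigid} show that
$g$ is multiplication by a unit $a$ of $A$ lying in $B$. The flag of the
chain gives $a^{\pm1}A_0\subseteq A_c$, and so $a,a^{-1}\in A_c$. The
single vector gives $a\iota\in\Bbbk\,\zeta\iota$. By
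Lemma~\ref{L:units}(b) there is a solution of height at most $c$.
\end{proof}

The main result now follows by assembling these pieces.

\begin{theorem}\label{T:main}
Let $\Bbbk$ be any field, and consider pairs of $\ZZ^2$-graded modules
over $\Bbbk[x_1,x_2]$, given by presentations of total size $N$.
\begin{itemize}
\item[(a)] For every constant $\kappa\ge1$ it is NP-hard to approximate
the interleaving distance within the factor $\kappa$.
\item[(b)] There is a constant $\delta>0$ such that it is NP-hard to
approximate it within the factor $N^{\delta/\log\log N}$.
\end{itemize}
Both statements hold for pairs of modules of generic type that are
generated in degree $0$, have the same Hilbert function and the same
multigraded Betti numbers, and have minimal presentations differing in
one column.
\end{theorem}

\begin{proof}
Given a projection system and an integer $c\ge1$, apply
Lemma~\ref{L:additive} and then Definition~\ref{D:modules}. The
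resulting pair has the stated properties. By Proposition~\ref{P:gap}, a
signed solution of norm $1$ gives $d_I\le2r$, while the absence of a
signed solution of norm at most $c^2$ gives $d_I\ge cr$. An
approximation within any factor smaller than $c/2$ separates the two
cases.

For (a), take $c>2\kappa$ and apply Lemma~\ref{L:gap} with $k=c^2$. For
(b), apply Theorem~\ref{T:DKRS} with
$c=\lfloor m^{\gamma/(2\log\log m)}\rfloor$. Then $N$ is bounded by a
fixed power of $m$. So for a sufficiently small $\delta>0$ we have
$N^{\delta/\log\log N}<c/2$ for all large $m$.
\end{proof}

The modules in Theorem~\ref{T:main} are not direct sums of monomial
ideals. For such sums Corollary~\ref{C:ideals} shows that matching the
summands does not give a constant factor. We have not shown that every
other polynomial time algorithm fails for them.

We close with a small instance of the construction.

\begin{example}
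Take the unknowns $e_0,e,o$ and the equations $o+o=o$, $e_0+o=e_0$ and
$e+e=e_0$. There is no solution, since it would have $2\xi(e)=1$. For
every $c$ we obtain modules $L$ and $L'$ of generic type, with
$r=6(D+D^2)$ generators, that have the same minors $\bfM_\alpha$ in all
degrees and satisfy $d_I(L,L')\ge cr$. If we replace $e+e=e_0$ by
$e+o=e_0$, there is a solution of height $1$. The number $r$ does not
change, and the distance drops to at most $2r$.
\end{example}

\begin{thebibliography}{GNVW}

\bibitem[ABSS]{ABSS}
S.~Arora, L.~Babai, J.~Stern and Z.~Sweedyk, \emph{The hardness of
approximate optima in lattices, codes, and systems of linear
equations}, J. Comput. System Sci. \textbf{54} (1997).

\bibitem[BK]{BK}
L.~Barto and M.~Kozik, \emph{Combinatorial gap theorem and reductions
between promise CSPs}, Proc. ACM--SIAM Symposium on Discrete Algorithms,
2022.

\bibitem[B1]{B1}
H.~B.~Bjerkevik, \emph{On the stability of interval decomposable
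persistence modules}, Discrete Comput. Geom. \textbf{66} (2021).

\bibitem[B2]{B2}
H.~B.~Bjerkevik, \emph{Stabilizing decomposition of multiparameter
persistence modules}, Found. Comput. Math. (2025).

\bibitem[BB]{BB}
H.~B.~Bjerkevik and M.~B.~Botnan, \emph{Computational complexity of the
interleaving distance}, Proc. Symposium on Computational Geometry, 2018.

\bibitem[BBK]{BBK}
H.~B.~Bjerkevik, M.~B.~Botnan and M.~Kerber, \emph{Computing the
interleaving distance is NP-hard}, Found. Comput. Math. \textbf{20}
(2020).

\bibitem[CT]{CT}
H.~Charalambous and A.~Tchernev, \emph{Betti numbers of multigraded
modules of generic type}, arXiv preprint, 2010.

\bibitem[D]{D}
I.~Dinur, \emph{Approximating $\mathrm{SVP}_\infty$ to within
almost-polynomial factors is NP-hard}, Theoret. Comput. Sci.
\textbf{285} (2002).

\bibitem[DKRS]{DKRS}
I.~Dinur, G.~Kindler, R.~Raz and S.~Safra, \emph{Approximating CVP to
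within almost-polynomial factors is NP-hard}, Combinatorica \textbf{23}
(2003).

\bibitem[GP]{GP}
I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Problems of linear algebra and
classification of quadruples of subspaces in a finite-dimensional vector
space}, Colloq. Math. Soc. J\'anos Bolyai \textbf{5} (1972).

\bibitem[GNVW]{GNVW}
D.~Gross, V.~Nesme, H.~Vogts and R.~F.~Werner, \emph{Index theory of one
dimensional quantum walks and cellular automata}, Comm. Math. Phys.
\textbf{310} (2012).

\bibitem[Le]{Le}
M.~Lesnick, \emph{The theory of the interleaving distance on
multidimensional persistence modules}, Found. Comput. Math. \textbf{15}
(2015).

\bibitem[OS]{OS}
S.~Oudot and L.~Scoccola, \emph{On the stability of multigraded Betti
numbers and Hilbert functions}, SIAM J. Appl. Algebra Geom. \textbf{8}
(2024).

\bibitem[T]{T}
A.~Tchernev, \emph{Representations of matroids and free resolutions for
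multigraded modules}, Adv. Math. \textbf{208} (2007).

\end{thebibliography}

\end{document}
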